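\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\IC}{\mathcal{I}}
\newcommand{\JC}{\mathcal{J}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\XC}{\mathcal{X}}
\newcommand{\YC}{\mathcal{Y}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\supp}{supp}

\title{On the Vertex Number of Delta-Modular Integer Hulls:
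a $2^{O(m)}\Delta^2$ Bound via Residue Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the number of vertices of polyhedra defined by $\Delta$-modular matrices. If $A\in\ZZ^{m\times n}$ has rank $m$ and its $m\times m$ minors are at most $\Delta$ in absolute value, then the polyhedron $\{y\colon A^\top y\le b\}$ and its integer hull both have at most $2^{O(m)}\,\Delta\min\{\Delta,m^{m/2}\}$ vertices. This is optimal up to the factor $2^{O(m)}$ for all $\Delta\ge1$ and $m\ge2$. For fixed $\Delta$, it replaces the earlier bounds $O(m)^{m/2}$ and $O(m)^m$ by $2^{O(m)}$.
\end{abstract}

\section{Introduction}

The subject of this paper is the size of polyhedra defined by integer matrices with bounded minors. We answer the following question:
\begin{quote}
How many vertices can such a polyhedron, or its integer hull, have in dimension $m$?
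\end{quote}

To make it precise, let $A\in\ZZ^{m\times n}$ have rank $m$, and let $\Delta(A)$ be the largest absolute value of its $m\times m$ minors. As in \cite{AS}, we call $A$ \emph{$\Delta$-submodular} if $\Delta(A)\le\Delta$, and we call a real matrix \emph{totally $1$-submodular} if its minors of all orders lie in $[-1,1]$. For $b\in\RR^n$, put
\[
\PC=\{y\in\RR^m\colon A^\top y\le b\},\qquad \PC_I=\conv(\PC\cap\ZZ^m).
\]
The two extremal quantities of interest are
\begin{itemize}
\item $v(\Delta,m)$, the maximum number of vertices of $\PC$,
\item $v_I(\Delta,m)$, the maximum number of vertices of the integer hull $\PC_I$.
\end{itemize}
Both maxima are taken over all $n$, all $b$ and all $\Delta$-submodular $A\in\ZZ^{m\times n}$.

These quantities come from integer programming. A linear or convex function that attains its maximum on $\PC\cap\ZZ^m$ attains it at a vertex of $\PC_I$. The number of vertices of $\PC$ enters the running time of algorithms that count integer points; see \cite{GSMZ}.

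The study of the vertices of $\PC_I$ goes back to Shevchenko \cite{Shevchenko} and to Hayes and Larman \cite{HL}. For fixed $m$, Cook, Hartmann, Kannan and McDiarmid \cite{CHKM} bounded their number by a polynomial in $n$ and the encoding length. B\'ar\'any, Howe and Lov\'asz \cite{BHL} showed that the degree in the encoding length is optimal. A recent account is given in \cite{CVGMZ}. In growing dimension these bounds are superexponential.

For bounded minors, Gribanov, Malyshev and Shumilov \cite{GMS} obtained
\begin{equation}\label{eq:oldI}
v_I(\Delta,m)=O(m)^m\quad\text{for fixed }\Delta.
\end{equation}
For the polyhedron itself, Bludov et al.\ \cite{Bludov} proved by a volume argument that
\begin{equation}\label{eq:oldP}
v(\Delta,m)\le 2^{O(m)}\,m^{m/2}\,\Delta .
\end{equation}
The cube has only $2^m$ vertices. To our knowledge, it was open for every fixed $\Delta\ge2$ whether either quantity is single-exponential in $m$.

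Much more is known about facets, whose number is at most the number of distinct columns of $A$. Averkov and Schymura \cite{AS} split the columns into at most $\Delta$ residue classes modulo a basis of maximum determinant, and counted each class with the Sauer--Shelah--Perles lemma. Pribytkova, Gribanov, Taletskii and Moiseev \cite{PGTM} sharpened the count within a class and reached the bound $O(m^2\Delta)$. Kroeker and Lund \cite{KrL} obtained the same order by incidence geometry. Counting facets does not answer our question, however. Even together with the volume bound for polytopes with few vertices \cite{BF}, it improves \eqref{eq:oldP} only to $O(\log(m\Delta))^{m/2}\Delta$.

\subsection{Our Contribution}

We determine both quantities up to a factor that is single-exponential in $m$ and independent of $\Delta$.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that, for all integers $\Delta\ge1$ and $m\ge2$, both $v(\Delta,m)$ and $v_I(\Delta,m)$ lie between
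\[
9^{-m}\,\Delta\min\{\Delta,m^{m/2}\}\qquad\text{and}\qquad
C^{m}\,\Delta\min\{\Delta,m^{m/2}\}.
\]
The lower bound holds already for bounded polyhedra.
\end{theorem}

Together with the example of the cube, this gives
\[
\boxed{v(\Delta,m)=2^{\Theta(m)}\ \text{ and }\ v_I(\Delta,m)=2^{\Theta(m)}
\quad\text{whenever }\Delta\le 2^{O(m)}.}
\]
Taking $\Delta=\lfloor m^{m/2}\rfloor$ shows that the exponent $2$ in the bound $2^{O(m)}\Delta^2$ cannot be lowered. We do not determine the base of the exponential.

The upper bound follows from two statements about the normalized volume
\[
V(A)=m!\,\vol\bigl(\conv\{\pm a_1,\dots,\pm a_n\}\bigr),
\]
where $a_1,\dots,a_n$ are the columns of $A$.

\begin{theorem}\label{th:hull}
The polyhedron $\PC$ has at most $V(A)$ vertices, and $\PC_I$ has at most $1500^m\,V(A)$ vertices.
\end{theorem}

\begin{theorem}\label{th:volume}
Let $A$ be $\Delta$-submodular.
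\begin{enumerate}
\item[(i)] For every $\varepsilon>0$ we have $V(A)\le C_\varepsilon^m\Delta^{2+\varepsilon}$, where $C_\varepsilon$ depends only on $\varepsilon$.
\item[(ii)] We have $V(A)\le C^m\Delta^2$, where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

Moving one vertex of a lattice polytope to the origin and taking the other vertices as columns, we also get the following.

\begin{corollary}
Every $m$-dimensional lattice polytope of normalized volume $V$ has $m+1$ vertices that span a simplex of normalized volume at least $\sqrt{V/C^m}$.
\end{corollary}

Part (i) of Theorem~\ref{th:volume} uses a counting lemma in which we pass to a basis of maximum determinant, following \cite{AS,PGTM}, and count each residue class by shattering. The main step is the choice of the set to be counted. It is a sum of sets of integer points, one for each scale of the convex hull of the columns, so that all these scales are paid for by a single factor $\Delta$. This argument is elementary. With Theorem~\ref{th:hull}, it already gives the single-exponential bounds and the optimal exponent of $\Delta$ up to $\varepsilon$.

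Part (ii) removes $\varepsilon$. There we take residue classes modulo a whole flag of sublattices, and the count within a class rests on deep theorems of Regev and Stephens-Davidowitz \cite{RS} and of Klartag and Lehec \cite{KlL}.

Several other ingredients are borrowed. The first bound in Theorem~\ref{th:hull} is the volume argument of \cite{Bludov}. The second uses Macbeath regions, which were applied to integer hulls in \cite{BL} and combined with polarity in \cite{AFM}. We round points by Maurey's empirical method. The repeated halving in part (ii) resembles the one in \cite{JR}.

\section{Preliminaries}

\subsection{Notation}

We write $[m]=\{1,\dots,m\}$. For $\IC\subseteq[m]$, the coordinate projection onto $\RR^{\IC}$ is $\pr_{\IC}$. The volume of a subset of $\RR^{\IC}$ is its $|\IC|$-dimensional volume, and a point has $0$-dimensional volume $1$. The polar of a convex body $\QC$ is $\QC^\circ$. The volume $\omega_d$ of the standard unit ball of $\RR^d$ satisfies $\omega_d^2\le(2\pi)^d/d!$.

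Throughout, $A\in\ZZ^{m\times n}$ is a $\Delta$-submodular matrix of rank $m$, and
\[
\SC=\{0,\pm a_1,\dots,\pm a_n\},\qquad \KC=\conv\SC .
\]
Let $\EC$ be the ellipsoid of minimum volume containing $\KC$, and let $\|\cdot\|$ be the Euclidean norm with unit ball $\EC$. Balls, distances and orthogonality refer to this norm. In particular, $\|a\|\le1$ for $a\in\SC$.

\subsection{Preliminaries from VC-theory}

We need shattering for sets of integer vectors.

\begin{definition}
Let $\IC\subseteq[m]$ and $h\in\ZZ^{\IC}$. A set $\XC\subseteq\ZZ^m$ \emph{shatters} the pair $(\IC,h)$ if, for every $\JC\subseteq\IC$, some $x\in\XC$ satisfies $x_i>h_i$ for $i\in\JC$ and $x_i\le h_i$ for $i\in\IC\setminus\JC$.
\end{definition}

For $\XC\subseteq\{0,1\}^m$, the first statement below is Pajor's form of the Sauer--Shelah--Perles lemma. The integer version is known \cite{MV,RV}, and we include its short proof.

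\begin{lemma}\label{lm:shatter}
A finite nonempty set $\XC\subseteq\ZZ^m$ shatters at least $|\XC|$ pairs. Consequently,
\[
|\XC|\le\sum_{\IC\subseteq[m]}\vol\bigl(\pr_{\IC}\conv\XC\bigr).
\]
\end{lemma}

\begin{proof}
A single point shatters the pair with $\IC=\emptyset$. If $|\XC|\ge2$, choose an index $i$ and an integer $k$ such that both $\XC_-=\{x\in\XC\colon x_i\le k\}$ and $\XC_+=\XC\setminus\XC_-$ are nonempty.

Suppose that both parts shatter $(\IC,h)$. Then $i\notin\IC$, since otherwise $h_i<k$ and $h_i>k$. Adding the index $i$ with the value $k$ gives a pair that is shattered by $\XC$ and by neither part. Hence $\XC$ shatters at least as many pairs as the two parts do in total, and the first statement follows by induction.

If $\XC$ shatters $(\IC,h)$, then every linear function on $\RR^{\IC}$ has at least as large a maximum on $\pr_{\IC}\XC$ as on the cube $h+[0,1]^{\IC}$. So this cube lies in $\pr_{\IC}\conv\XC$. For fixed $\IC$, these cubes have disjoint interiors.
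\end{proof}

\subsection{Preliminaries from Convex Geometry}

The following facts are classical; see \cite{AGM}, and \cite{Kuperberg} for the constant in the lower bound of (c).

\begin{lemma}\label{lm:facts}
Let $\NC,\QC\subset\RR^m$ be convex bodies with $\QC=-\QC$.
\begin{enumerate}
\item[(a)] \emph{(John)} There are $c_j\ge0$ with $\sum_jc_j=m$ such that $\EC=\{x\colon x^\top Q^{-1}x\le1\}$ for $Q=\sum_jc_ja_ja_j^\top$.
\item[(b)] \emph{(Rogers--Shephard)} $\vol(\NC-\NC)\le4^m\vol\NC$.
\item[(c)] \emph{(Bourgain--Milman, Blaschke--Santal\'o)}
\[
\pi^m\le m!\,\vol(\QC)\vol(\QC^\circ)\le(2\pi)^m .
\]
\item[(d)] \emph{(Minkowski, van der Corput)} $\vol\QC\le2^m\,|\QC\cap\ZZ^m|$. If the interior of $\QC$ contains no nonzero integer point, then $\vol\QC\le2^m$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Maurey]\label{lm:maurey}
For every $x\in\KC$ and every integer $k\ge1$, there is $p\in\ZZ^m$ with $\|kx-p\|\le\sqrt k$.
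\end{lemma}

\begin{proof}
Let $p$ be the sum of $k$ independent random elements of $\SC$, each with mean $x$. Then $\EE\|kx-p\|^2\le k$.
\end{proof}

\subsection{Preliminaries from the Theory of Lattices}

This subsection is used only for part (ii) of Theorem~\ref{th:volume}. Here determinants of lattices are computed with the Euclidean structure of the ambient space.

\begin{definition}
A lattice $L$ in a Euclidean space is \emph{stable} if $\det L=1$ and $\det L'\ge1$ for every sublattice $L'$ of any rank.
\end{definition}

The dual $L^*$ of a stable lattice is stable. Moreover, every lattice $\Lambda$ has a \emph{canonical filtration}; see \cite[Section~2]{RS} for both facts. This is a flag of primitive sublattices
\[
\{0\}=\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_r=\Lambda
\]
with the following property. Let $P_\ell$ be the orthogonal projection onto the orthogonal complement of $\Lambda_{\ell-1}$ in the span of $\Lambda_\ell$. Then $L_\ell=P_\ell\Lambda_\ell$ is $\sigma_\ell$ times a stable lattice, and $0<\sigma_1<\dots<\sigma_r$. If $m_\ell$ is the rank of $L_\ell$, then $\det\Lambda=\prod_\ell\sigma_\ell^{m_\ell}$.

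Regev and Stephens-Davidowitz \cite[Section~6]{RS} bounded the covering radius of a stable lattice of rank $d$ by $O(\sqrt d)$ times the largest isotropic constant in dimensions up to $d$. Klartag and Lehec \cite{KlL} proved that isotropic constants are bounded. Together, these results give the next statement.

\begin{lemma}[\cite{RS,KlL}]\label{lm:covering}
There is an absolute constant $C_0$ such that every point in the span of a stable lattice of rank $d$ is within distance $C_0\sqrt d$ of the lattice.
\end{lemma}

We use it through a standard consequence for the Gaussian mass $\rho_s(\YC)=\sum_{y\in\YC}e^{-\pi\|y\|^2/s^2}$. Put $C_1=e^{\pi C_0^2}$.

\begin{lemma}\label{lm:gauss}
Let $L$ be a stable lattice of rank $d$, and let $t$ lie in its span. Then
\[
\rho_s(t+L)\le C_1^{s^2d}\quad(s>0),\qquad
\rho_s(t+L)\le (C_1s)^d\quad(s\ge1).
\]
\end{lemma}

\begin{proof}
Poisson summation gives $\rho_s(t+L)\le\rho_s(L)=s^d\rho_{1/s}(L^*)$. Pairing $y$ with $-y$, we get
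\[
\rho_{1/s}(u+L^*)\ge e^{-\pi s^2\|u\|^2}\rho_{1/s}(L^*).
\]
Integrate over $u$ in the Voronoi cell of $L^*$. This cell has volume $1$, and $\|u\|\le C_0\sqrt d$ on it by Lemma~\ref{lm:covering}. The result is $s^{-d}\ge C_1^{-s^2d}\rho_{1/s}(L^*)$, which proves the first bound. For $s\ge1$ we have $\rho_{1/s}(L^*)\le\rho_1(L^*)\le C_1^d$, which proves the second.
\end{proof}

\section{Proof of the Main Result (Theorem~\ref{th:main})}

\subsection{From Vertices to Volume}

\begin{proof}[Proof of Theorem~\ref{th:hull}]
The normal cone at a vertex of $\PC$ contains $m$ linearly independent columns. Together with the origin, they span a simplex in $\KC$ of volume at least $1/m!$. Distinct vertices give simplices with disjoint interiors, and the first bound follows.

For the second bound, we assign to every vertex $z$ of $\PC_I$ a subset $\RC_z$ of $\KC$. We then show that these sets are large and overlap little. Rounding $b$ down does not change $\PC_I$, so assume that $b\in\ZZ^n$. Define the positive integers $s_j=b_j+1-a_j^\top z$ and the bodies
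\begin{gather*}
\NC_z=\conv\{0,a_1/s_1,\dots,a_n/s_n\},\qquad
\KC_z=\conv(\NC_z\cup-\NC_z),\\
\MC_z=\KC_z^\circ=\{u\colon |a_j^\top u|\le s_j\text{ for all }j\}.
\end{gather*}
Note that $\NC_z\subseteq\KC$. For $z'\in\PC$ we have $a_j^\top(z'-z)\le s_j$, and so
\begin{equation}\label{eq:polar}
w^\top(z'-z)\le1\qquad(w\in\NC_z,\ z'\in\PC).
\end{equation}

An integer point $u$ in the interior of $\MC_z$ satisfies $|a_j^\top u|\le s_j-1$ for all $j$, so $z\pm u\in\PC$. Since $z$ is a vertex of $\PC_I$, this forces $u=0$. Lemma~\ref{lm:facts}(d) and (c) now give $\vol\MC_z\le2^m$ and
\begin{equation}\label{eq:Kz}
\vol\KC_z\ge(\pi/2)^m/m!.
\end{equation}

The average of $\vol\bigl((\NC_z-x)\cap(x-\NC_z)\bigr)$ over $x\in\NC_z$ equals $2^{-m}\vol\NC_z$. Hence there are a point $x_z$ and a symmetric convex body $\DC_z$ with $x_z+\DC_z\subseteq\NC_z$ and $\vol\DC_z\ge2^{-m}\vol\NC_z$. We have
\[
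\DC_z\subseteq\tfrac12(\NC_z-\NC_z)\subseteq\KC_z\subseteq\NC_z-\NC_z .
\]
By Lemma~\ref{lm:facts}(b), it follows that $\vol\DC_z\ge8^{-m}\vol\KC_z$. Put $\RC_z=x_z+\frac12\DC_z$. Then $\RC_z\subseteq\NC_z\subseteq\KC$, and \eqref{eq:Kz} yields
\begin{equation}\label{eq:Rz}
\vol\RC_z\ge(\pi/32)^m/m!.
\end{equation}

Suppose that $w\in\RC_z\cap\RC_{z'}$, and let $u\in\DC_z$. Then $w+u/2\in\NC_z$ and $w\in\NC_{z'}$. Applying \eqref{eq:polar} to both vertices, we obtain
\[
(w+u/2)^\top(z'-z)\le1,\qquad w^\top(z-z')\le1 .
\]
The sum of these inequalities shows that $z'-z\in4\DC_z^\circ$. The integer translates of $\frac12\MC_z$ have disjoint interiors, and $\MC_z\subseteq\DC_z^\circ$. Therefore, using Lemma~\ref{lm:facts}(c) in the second step,
\[
|4\DC_z^\circ\cap\ZZ^m|\le9^m\,\frac{\vol\DC_z^\circ}{\vol\MC_z}
\le18^m\,\frac{\vol\KC_z}{\vol\DC_z}\le144^m .
\]
Thus no point lies in more than $144^m$ of the sets $\RC_z$. By \eqref{eq:Rz}, the number of vertices is at most $(144\cdot32/\pi)^m\,m!\vol\KC\le1500^m\,V(A)$.
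\end{proof}

\subsection{Counting by Residue Classes}

The next lemma plays the role that the bound on the shifted Heller constant plays in \cite{AS,PGTM}.

\begin{lemma}\label{lm:classes}
We have
\begin{equation}\label{eq:volE}
\vol\EC\le e^{m/2}\omega_m\Delta,\qquad m!\,\vol\EC\le(2\pi m)^{m/2}\Delta,
\end{equation}
and, for every $R>0$,
\begin{equation}\label{eq:count}
\bigl|\ZZ^m\cap R\sqrt m\,\EC\bigr|\le(3+7R)^m\Delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be an $m\times m$ submatrix of $A$ with $|\det B|=\Delta(A)$. The matrix $B^{-1}A$ contains the identity matrix, and its $m\times m$ minors lie in $[-1,1]$. Hence it is totally $1$-submodular.

Take $Q$ from Lemma~\ref{lm:facts}(a), put $Q'=B^{-1}QB^{-\top}$, and let $\IC\subseteq[m]$ have size $d$. By the Cauchy--Binet formula,
\[
\det Q'_{\IC\IC}\le\sum_{\JC\subseteq[n],\,|\JC|=d}\ \prod_{j\in\JC}c_j\le\frac{m^d}{d!}.
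\]
Consequently,
\begin{equation}\label{eq:proj}
\vol\bigl(\pr_{\IC}B^{-1}\EC\bigr)=\omega_d\sqrt{\det Q'_{\IC\IC}}
\le\omega_d\sqrt{\frac{m^d}{d!}}\le\frac{(2\pi m)^{d/2}}{d!}.
\end{equation}
The case $\IC=[m]$ gives \eqref{eq:volE}.

The lattice $B^{-1}\ZZ^m$ is a union of at most $\Delta$ classes $t+\ZZ^m$. Apply Lemma~\ref{lm:shatter} to the points of one class that lie in $R\sqrt m\,B^{-1}\EC$, shifted by $-t$. Volumes of projections do not depend on the shift. By \eqref{eq:proj} and $m^d/d!\le e^m$, the number of these points is at most
\[
\sum_{d=0}^m\binom md\frac{(\sqrt{2\pi}\,Rm)^d}{d!}
\le e^m\bigl(1+\sqrt{2\pi}\,R\bigr)^m\le(3+7R)^m .
\]
Summing over the classes proves \eqref{eq:count}.
\end{proof}

We now measure $\KC$ scale by scale. Put $j^*=\lceil\log_8\sqrt m\,\rceil$. For integers $g\ge1$ and $j\ge0$, let $N_g(j)$ be the largest size of a subset of $\KC$ in which all distances between distinct points lie in $(8^{-j},\,2\cdot8^{g-j}]$. Taking a maximal separated subset shows that
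\begin{equation}\label{eq:refine}
\begin{gathered}
\text{the part of $\KC$ inside any ball of radius $8^{g-j}$}\\
\text{is covered by $N_g(j)$ balls of radius $8^{-j}$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lm:digits}
Let $\JC\subseteq\{0,\dots,j^*+g\}$, and suppose that distinct elements of $\JC$ differ by at least $g+1$. Then
\[
\prod_{j\in\JC}N_g(j)\le\gamma_g^m\,\Delta,
\qquad\text{where }\gamma_g=3+35\cdot8^{2g+2}.
\]
\end{lemma}

\begin{proof}
For $j\in\JC$, take a subset of $\KC$ that attains $N_g(j)$. Apply Lemma~\ref{lm:maurey} with $k=16\cdot64^j$ to each of its points. The rounding error is at most $4\cdot8^j$. So we obtain a set $\YC_j\subseteq\ZZ^m$ of size $N_g(j)$ such that distinct $y,y'\in\YC_j$ satisfy
\[
8^{j+1}<\|y-y'\|\le33\cdot8^{j+g}.
\]
After an integer translation, $0\in\YC_j$.

We claim that the sums $\sum_{j\in\JC}y_j$ with $y_j\in\YC_j$ are pairwise distinct. Given two different choices, let $j$ be the largest index at which they differ. This index contributes a vector of norm more than $8^{j+1}$ to the difference of the sums. Every smaller index $j'\in\JC$ has $j'+g\le j-1$, so these indices together contribute at most $33\sum_{i\le j-1}8^i<5\cdot8^j$. The claim follows.

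Each sum has norm at most
\[
33\sum_{i\le j^*+2g}8^i<5\cdot8^{j^*+2g+1}\le5\cdot8^{2g+2}\sqrt m .
\]
It remains to apply \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:volume}(i)]
Fix $g\ge1$ with $2/(g+1)\le\varepsilon$. Applying Lemma~\ref{lm:digits} to the odd and to the even indices, we get $\prod_{j=1}^{j^*}N_1(j)\le(\gamma_1^m\Delta)^2$. Hence there is $j_0\in\{-g,\dots,0\}$ with
\begin{equation}\label{eq:gaps}
\prod_{\substack{1\le j\le j^*\\ j\equiv j_0\ (\mathrm{mod}\ g+1)}}N_1(j)
\le(\gamma_1^m\Delta)^{2/(g+1)}.
\end{equation}

One ball of radius $8^{-j_0}\ge1$ covers $\KC$. Refine this cover by \eqref{eq:refine}, dividing the radius alternately by $8^g$ and by $8$, until the radius is at most $8^{-j^*}\le1/\sqrt m$.

The steps of the first kind end at radii $8^{-j}$ with $j=j_0+g,\ j_0+2g+1,\dots$, and these indices lie in $\{0,\dots,j^*+g\}$. By Lemma~\ref{lm:digits}, these steps multiply the number of balls by at most $\gamma_g^m\Delta$ in total. The steps of the second kind multiply it by at most the left-hand side of \eqref{eq:gaps}. By \eqref{eq:volE}, a ball of radius $1/\sqrt m$ has volume at most $(2\pi)^{m/2}\Delta/m!$. Altogether,
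\[
V(A)\le\bigl(\sqrt{2\pi}\,\gamma_1\gamma_g\bigr)^m\Delta^{2+\varepsilon}.\qedhere
\]
\end{proof}

\subsection{Residue Classes Modulo a Flag}

\begin{proof}[Proof of Theorem~\ref{th:volume}(ii)]
By Lemma~\ref{lm:facts}(d), we have $V(A)\le\vol(m\KC)\le2^m|m\KC\cap\ZZ^m|$. So it suffices to count the integer points of $m\KC$. We give each of them a code of small energy, and we bound the number of such codes by Gaussian masses.

Regard $\Lambda=\ZZ^m$ as a lattice in the Euclidean space with norm $\|\cdot\|$, and take its canonical filtration. By \eqref{eq:volE},
\begin{equation}\label{eq:slopes}
\prod_{\ell=1}^r\sigma_\ell^{-m_\ell}=\frac1{\det\Lambda}
=\frac{\vol\EC}{\omega_m}\le e^{m/2}\Delta .
\end{equation}
The lattice $L_r=P_r\Lambda$ contains $m_r$ linearly independent vectors of the form $P_ra_j$, and they have norm at most $1$. Hence $\sigma_r\le1$. The integers $J_\ell=\lceil2\log_2(1/\sigma_\ell)\rceil$ therefore satisfy
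\[
J_1\ge\dots\ge J_r\ge0,\qquad \sigma_\ell^{-2}\le2^{J_\ell}\le2\sigma_\ell^{-2}.
\]

\emph{The code.} Fix $x\in m\KC\cap\ZZ^m$. Let $\xi_1,\dots,\xi_m$ be identically distributed random elements of $\SC$ with mean $x/m$. Let $\tau_1,\dots,\tau_m$ be random integers with $\Pr[\tau_i\ge j]=2^{-j}$ for $j\ge0$. All $2m$ variables are independent. For $j\ge0$, define the integer vectors
\[
y_j=\sum_{i\colon\tau_i\ge j}\xi_i,\qquad w_j=y_j-2y_{j+1}.
\]
Almost surely $y_j=0$ for large $j$, and then $2^Jy_J=\sum_{j\ge J}2^jw_j$ for all $J\ge0$.

Put $\theta_\ell=m\,\EE\|P_\ell\xi_1\|^2$, so that $\sum_\ell\theta_\ell\le m$. The vector $2^Jy_J$ has mean $x$, and $w_j$ has mean $0$. Each is a sum of $m$ independent terms. The $i$-th term of $w_j$ is $\pm\xi_i$ with probability $2^{-j}$ and is zero otherwise. Hence
\begin{equation}\label{eq:moments}
\EE\|P_\ell(x-2^Jy_J)\|^2\le2^J\theta_\ell,\qquad
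\EE\|P_\ell w_j\|^2=2^{-j}\theta_\ell .
\end{equation}

The \emph{$\ell$-th block} of the code consists of the vectors
\[
u_\ell=P_\ell\Bigl(x-\sum_{j\ge J_\ell}2^jw_j\Bigr)
\qquad\text{and}\qquad P_\ell w_j\quad(j\ge J_\ell).
\]
Its \emph{energy} is
\[
H_\ell=2^{-J_\ell}\|u_\ell\|^2+\sum_{j\ge J_\ell}2^{(j+J_\ell)/2}\|P_\ell w_j\|^2 .
\]
By \eqref{eq:moments}, we have $\EE H_\ell\le\theta_\ell\bigl(1+\sum_{i\ge0}2^{-i/2}\bigr)\le5\theta_\ell$. For each $x$, fix an outcome with $\sum_\ell H_\ell\le5m$ in which only finitely many $y_j$ are nonzero. The $\ell$-th block determines $P_\ell x$, so distinct points get distinct codes. Thus
\begin{equation}\label{eq:codes}
|m\KC\cap\ZZ^m|\le e^{5\pi m}\sum_{\text{codes}}\ \prod_{\ell=1}^re^{-\pi H_\ell}.
\end{equation}

\emph{The count.} Fix the blocks $\ell+1,\dots,r$. For every $k>\ell$, they determine $P_kx$. Since $J_\ell\ge J_k$, they also determine $P_kw_j$ for all $j\ge J_\ell$. Two integer vectors with the same images under $P_{\ell+1},\dots,P_r$ differ by an element of $\Lambda_\ell$. So the residue classes of $x$ and of all $w_j$ with $j\ge J_\ell$ are fixed modulo $\Lambda_\ell$. It follows that every vector of the $\ell$-th block ranges over a single translate of $L_\ell$.

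We apply Lemma~\ref{lm:gauss} to the stable lattice $L_\ell/\sigma_\ell$, once for each of these vectors.
\begin{itemize}
\item For $u_\ell$, the parameter is $s=2^{J_\ell/2}/\sigma_\ell$, and $1\le s\le\sqrt2\,\sigma_\ell^{-2}$. This gives a factor of at most $(\sqrt2\,C_1\sigma_\ell^{-2})^{m_\ell}$.
\item For $P_\ell w_j$, the parameter satisfies $s^2=2^{-(j+J_\ell)/2}\sigma_\ell^{-2}\le2^{-(j-J_\ell)/2}$. The product of these factors over $j\ge J_\ell$ is at most $C_1^{4m_\ell}$.
\end{itemize}
Hence the sum of $e^{-\pi H_\ell}$ over all possible $\ell$-th blocks is at most $(\sqrt2\,C_1^5\sigma_\ell^{-2})^{m_\ell}$. In \eqref{eq:codes}, sum first over block $1$, then over block $2$, and so on. With \eqref{eq:slopes}, this yields
\[
|m\KC\cap\ZZ^m|\le\bigl(\sqrt2\,e^{5\pi}C_1^5\bigr)^m\prod_{\ell=1}^r\sigma_\ell^{-2m_\ell}
\le\bigl(\sqrt2\,e^{5\pi+1}C_1^5\bigr)^m\Delta^2 .\qedhere
\]
\end{proof}

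\subsection{Matching Examples}

We use two families of polytopes. The first is the signed permutohedron $\Pi_k\subset\RR^k$, given by
\[
u^\top y\le k+(k-1)+\dots+(k-|\supp u|+1)\qquad(u\in\{-1,0,1\}^k\setminus\{0\}).
\]
Its vertices are the $2^kk!\ge(2k/e)^k$ signed permutations of $(1,\dots,k)$. By Hadamard's inequality, its constraint matrix is $k^{k/2}$-submodular. We let $\Pi_0$ be a point.

The second is the polygon $\QC_q\subset\RR^2$, where $q\ge1$, given by
\[
iy_1-y_2\le\binom{i+1}2\quad(0\le i\le q),\qquad 0\le y_1\le q,\qquad y_2\le q^2 .
\]
Its constraint matrix is $q$-submodular, and the points $\bigl(i,\binom i2\bigr)$ with $i\in[q]$ are vertices.

Under Cartesian products, both $\Delta(A)$ and the number of integer vertices are multiplicative. An integer vertex of $\PC$ is also a vertex of $\PC_I$.

\medskip
\textbf{It remains to assemble the proof of Theorem~\ref{th:main}.} Since $\KC\subseteq\EC$, inequality \eqref{eq:volE} gives $V(A)\le(2\pi m)^{m/2}\Delta$. This estimate, Theorem~\ref{th:volume}(ii) and Theorem~\ref{th:hull} prove the upper bound. For the lower bound, we distinguish two cases.
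\begin{itemize}
\item \textbf{The case $\Delta\le m^{m/2}$.} Put $k=\lfloor\Delta^{2/m}\rfloor\in[m]$, and split $m$ into $\lceil m/k\rceil$ parts $k_i$ that are as equal as possible. Then
\[
k\ge k_i\ge\max\{1,\lfloor k/2\rfloor\}\ge\Delta^{2/m}/6 .
\]
The product of the polytopes $\Pi_{k_i}$ has minors at most $k^{m/2}\le\Delta$. It has at least $\prod_i(2k_i/e)^{k_i}\ge(3e)^{-m}\Delta^2\ge9^{-m}\Delta^2$ integer vertices.

\item \textbf{The case $\Delta>m^{m/2}$.} Put $q=\lfloor\Delta/m^{m/2}\rfloor\ge\Delta/(2m^{m/2})$. The product $\QC_q\times\Pi_{m-2}$ has minors at most $\Delta$. Its number of integer vertices is at least
\[
q\,2^{m-2}(m-2)!\ge\frac{(2/e)^m}{8m^2}\,m^{m/2}\Delta\ge9^{-m}m^{m/2}\Delta ,
\]
because $(18/e)^m\ge8m^2$ for $m\ge2$.
\end{itemize}
In both cases we obtain a polytope with at least $9^{-m}\Delta\min\{\Delta,m^{m/2}\}$ integer vertices, which completes the proof.\qed

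\end{document}
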